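\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Few Polynomials in Many Variables Over Prime Power Rings]
{Approximately Counting Roots of Few Polynomials in Many Variables Over
Prime Power Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime, $k$ a positive integer, and $F$ a system of $r$
polynomials of degree at most $d$ in $\Z[x_1,\ldots,x_n]$, with coefficients
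reduced mod $p^k$. We prove that, when $r$ and $d$ are {\em fixed}, the number
of roots of $F$ in $(\Z/(p^k))^n$ can be approximated within a factor $1\pm\eps$
in deterministic time $(n+k+\log p+1/\eps)^{O(1)}$. No smoothness or rank
hypothesis is needed. Even the detection of a root in polynomial time seems to
be new for two quadratic equations, or for one cubic equation. We also decide
solvability over $\Z_p$ and $\Q_p$ in polynomial time, and we extend Warning's
second theorem to $\Z/(p^k)$, with the optimal exponent for all large $p$.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and let $F=(f_1,\ldots,f_r)$ be a system of polynomials of
degree at most $d$ in $\Z[x_1,\ldots,x_n]$. Write $N_k(F)$ for the number of
roots of $F$ in $(\Z/(p^k))^n$. These numbers govern the local solvability of
Diophantine equations, give the local densities of the circle method, and are
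the coefficients of Igusa's Poincar\'e series \cite{igusa}. Deciding whether
$N_k(F)>0$ is NP-complete already for $p^k=2$ and $d=2$, so an efficient
algorithm has to keep some other parameter small.

Most of the literature keeps the number of {\em variables} small. Dwivedi,
Mittal and Saxena count the roots of a univariate polynomial in deterministic
time $(d+k+\log p)^{O(1)}$ \cite{dms}. Chakrabarti and Saxena treat bivariate
polynomials of fixed degree in time polynomial in $p+k$ \cite{cs}, and
Chakrabarti, Dwivedi and Saxena find a root in randomized polynomial time when
$n+k$ is fixed \cite{cds}. When $n$, $r$ and $d$ are all fixed, $p$-adic
quantifier elimination detects roots in polynomial time (see, e.g.,
\cite{huff}).

Much less is known when it is the number of {\em equations} that is small, and
$n$, $k$ and $p$ are all allowed to grow. Linear systems are tractable, even
with lower bounds on valuations; this is due to Bodirsky and Fehm, who also
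raise the general question of finding tractable extensions \cite{bf}. Dubey and
Holenstein count and sample the solutions of one congruence
$Q(x)\equiv c \pmod{p^k}$, for a quadratic form $Q$ \cite{dh}. Their method is
diagonalization, which is unavailable for two quadratic forms or for a cubic.
Over a fixed finite field there are randomized approximation schemes for the
number of zeros of a polynomial \cite{kl,gk}, but these rest on sampling.

Sampling is of no use for a large modulus, since the roots can be exponentially
rare. Hensel lifting fails too, since they can all be singular. For example,
when $k$ is even, the roots of $x_1^2+x_2^2$ mod $3^k$ are the points with
$x_1\equiv x_2\equiv 0 \pmod{3^{k/2}}$. Our main result is that, in spite of
this, few equations of low degree are always tractable.

\begin{thm}\label{main}
Fix $r$ and $d$. There is a deterministic algorithm that, given $p$, $k$, a
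system $F$ with coefficients in $\{0,\ldots,p^k-1\}$, and a positive integer
$1/\eps$, outputs a rational number $\tilde N$ with
\[ |\tilde N-N_k(F)|\leq \eps N_k(F) \]
in time $(n+k+\log p+1/\eps)^{O(1)}$.
\end{thm}

\noindent
The proof is in Section \ref{sec:gen}, where we also allow any number of
additional linear congruences. The exponent in the running time depends on $r$
and $d$, and we do not estimate it. Exact counting is \#P-hard already for one
cubic mod $2$ \cite{ek}, so one should not expect to remove $\eps$, or to replace
$1/\eps$ by $\log(1/\eps)$. For the existence of roots we can say more.

\begin{thm}\label{feas}
Fix $r$ and $d$. Whether $F$ has a root in $\Z_p^n$, and whether it has a root in
$\Q_p^n$, can be decided in deterministic time polynomial in $n$, $\log p$, and
the bit size of the coefficients. A root in $(\Z/(p^k))^n$, if there is one, can
be found by a Las Vegas algorithm in expected time polynomial in these
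quantities and $k$.
\end{thm}

\noindent
The closest real analogue is Barvinok's algorithm for a fixed number of
quadratic equations \cite{barvinok}. Over the reals one cannot go much further:
summing squares shows that a single quartic is NP-hard.

The reason for the difference is Brauer's theorem \cite{brauer}. It implies that,
in enough variables, every point of every fiber of a $p$-adic polynomial map lies
on a {\em line} contained in that fiber. One may hope that these lines stop the
roots from crowding into a small ball, in the way that the real solutions of
$x_1^2+\cdots+x_n^2\leq\eps$ do. We prove that they do, with constants
independent of the dimension.

\begin{thm}\label{spread}
There are constants $M$ and $C$, depending only on $r$ and $d$, with the
following property. Let $F:\Z_p^n\to\Z_p^r$ be given by polynomials over $\Z_p$
of degree at most $d$, and let $S$ be the preimage under $F$ of a Borel set. Then
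for every ball $B=x_0+p^j\Z_p^n$ in $\Z_p^n$ with $j\geq 1$,
\[ \frac{\vol(S\cap B)}{\vol(B)}\leq C\,p^{Mj}\,\vol(S). \]
\end{thm}

\noindent
Related dimension-free results are the equidistribution of polynomials of high
rank mod $p^k$, due to Kazhdan and Ziegler \cite{kz}, and the bound of Bik,
Draisma and Snowden on the codimension of the Zariski closure of the rational
zeros of a system of forms \cite{bds}. Theorem \ref{spread} also leads to a
version of Warning's second theorem for $\Z/(p^k)$ (Corollary \ref{warning}).

Two ideas carry the proofs:
\begin{itemize}
\item The line through a point can be chosen to be an algebraic function of the
point, of degree bounded independently of $p$. Sliding along these lines can
then shrink volume by at most a constant factor. The Jacobian estimate that
shows this is modeled on the proof of the polynomial Wolff axioms by Katz and
Rogers \cite{kr}.
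\item As a result, the density of roots in a random affine subspace of constant
dimension has bounded relative variance, however rare the roots are. We write
this density as a short sum with {\em nonnegative} weights, which lets us pass
from additive errors to a relative error. The additive errors are handled with
Viola's generator \cite{viola} for small $p$, and with Chebotarev's theorem for
large $p$.
\end{itemize}

\section{Overview of the Method}\label{sec:over}
From now on $r$ and $d$ are fixed, and a {\em system} is an $r$-tuple of
polynomials of degree at most $d$. Constants never depend on $p$, $k$, $n$ or the
coefficients unless we say so. We write $v$ and $|\cdot|$ for the $p$-adic
valuation and absolute value of a $p$-adic number, and $\vol$ for the Haar
probability measure on $\Z_p^n$. A vector in $\Z_p^n$ is {\em primitive} if it is
nonzero mod $p$. Put
\[ S=\{x\in\Z_p^n : F(x)\equiv 0 \bmod p^k\},\qquad
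   \delta=\vol(S)=p^{-kn}N_k(F). \]
For a constant $m$ to be chosen later, and for independent uniform vectors
$z_0,\ldots,z_m\in\Z_p^n$, let
\begin{equation}\label{eq:Y}
 \phi(y)=z_0+y_1z_1+\cdots+y_mz_m,\qquad
 Y=\vol\{y\in\Z_p^m : \phi(y)\in S\}.
\end{equation}
Each $\phi(y)$ is uniform, so $\E Y=\delta$. Section \ref{sec:lines} shows that
$\E Y^2=O(\delta^2)$. Section \ref{sec:few} expresses $Y$ in terms of the
coefficients of $F\circ\phi$, and Sections \ref{sec:gen} and \ref{sec:derand}
approximate $\E Y$ deterministically. Everything starts from the following
lemma, which is proved in Section \ref{sec:lines}.

\begin{lemma}\label{lines}
There are constants $M$ and $E$ such that, for every $p$ and every system $F$
over $\Q_p$ in $M$ variables, some $R\in\Q_p[x_1,\ldots,x_M,T]$ has the following
properties.
\begin{enumerate}
\item[(i)] $\deg R\leq E$, $\deg_TR\geq 1$, and $\Res_T(R,\partial_TR)$ is not the
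zero polynomial.
\item[(ii)] For every $x\in\Q_p^M$ there is a primitive $u\in\Z_p^M$ such that
$F(x+su)=F(x)$ for all $s\in\Q_p$, and $R(x,u_i)=0$ for $1\leq i\leq M$.
\end{enumerate}
\end{lemma}

\subsection{Eliminating quantifiers}
A {\em formula} will mean a first-order formula in the Denef--Pas language. It
has field variables $a$ ranging over $\Q_p$, residue variables $\xi$ ranging over
$\F_p$, and integer variables $\gamma$. It may use the ring operations on the
first two sorts, addition and order on the third, and the maps $v$ and $\ac$.
Here $\ac(p^ju)=u \bmod p$ for a unit $u$, and $\ac(0)=0$. The value
$v(0)=\infty$ is handled as a separate case. Free integer variables will only be
given nonnegative values. The same formulas make sense over $\F_p((t))$. A
{\em ring formula} involves only the residue sort, and a {\em Presburger formula}
only the integer sort. We use three classical results.

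\begin{thm}\label{qe}
Let $\theta(a,\xi,\gamma)$ be a formula.
\begin{enumerate}
\item[(a)] {\rm (Pas \cite{pas}; see also \cite[\S2.1]{cl}.)} There are a tuple
$P$ of polynomials in $\Z[a]$, ring formulas $\chi_i$, and Presburger formulas
$\omega_i$ such that, for all large $p$, over both $\Q_p$ and $\F_p((t))$,
$\theta$ is equivalent to the finite disjunction
\[ \bigvee_i\ \chi_i(\ac P(a),\xi)\wedge\omega_i(v(P(a)),\gamma). \]
\item[(b)] {\rm (Macintyre \cite{mac}.)} For each single prime $p$ there are an
integer $e\geq1$ and a tuple $P$ of integer polynomials such that the truth of
$\theta$ over $\Q_p$ depends only on $\xi$ and on the classes of the entries of
$P(a,p^{\gamma_1},p^{\gamma_2},\ldots)$ in the finite set $\Q_p/(\Q_p^*)^e$.
\item[(c)] {\rm (Kiefe \cite{kiefe}.)} Every ring formula $\chi(\xi)$ is
equivalent, in $\F_p$ for all large $p$, to one Boolean combination of conditions
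$\exists T\;Q(\xi,T)=0$ with $Q\in\Z[\xi,T]$.
\end{enumerate}
\end{thm}

Macintyre's theorem is usually stated in the language of rings. It applies here
because, for a single $p$, the valuation ring and the fibers of $\ac$ are
definable in that language, and an integer can be coded by a field element with
that valuation. In (b), the class of a nonzero element is determined by its
valuation and by its unit part mod $p^h$, where $h=2v(e)+1$.

\begin{cor}\label{eval}
A fixed formula can be evaluated at given $\xi$, $\gamma$ and integers $a$ in
deterministic time polynomial in $\log p$, the bit size of $a$, and
$\sum_i\gamma_i$.
\end{cor}

\begin{proof}
For large $p$ use (a) and (c). A fixed Presburger formula is a Boolean
combination of linear inequalities and congruences, and a nonzero polynomial has
a root in $\F_p$ exactly when its gcd with $T^p-T$ is nontrivial. For the finitely
many other primes use (b).
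\end{proof}

\subsection{The algorithm for detecting roots}
Lemma \ref{lines} already settles the existence problem, because it produces
sparse roots.

\begin{prop}\label{sparse}
Let $F$ be a system over $\Q_p$ and let $x\in\Q_p^n$. Then $F(x)=F(x')$ for some
$x'\in\Q_p^n$ with fewer than $M$ nonzero coordinates and with $|x_i'|\leq|x_i|$
for all $i$.
\end{prop}

\begin{proof}
Suppose that $x_1,\ldots,x_M$, say, are nonzero. Apply Lemma \ref{lines} to
\[ G(y)=F(y_1x_1,\ldots,y_Mx_M,x_{M+1},\ldots,x_n) \]
at the point $\mathbf 1=(1,\ldots,1)$. Some coordinate $u_i$ of the resulting
direction $u$ is a unit. Then $y=\mathbf 1-u/u_i$ lies in $\Z_p^M$, has $y_i=0$,
and satisfies $G(y)=F(x)$. This removes a nonzero coordinate, and we repeat.
\end{proof}

So $F$ has a root in $\Q_p^n$, in $\Z_p^n$, or mod $p^k$ exactly when its
restriction to one of the $O(n^{M-1})$ coordinate subspaces of dimension less
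than $M$ has one. For each restriction this is a fixed formula in the
coefficients (and $k$). Corollary \ref{eval} now gives the first assertion of
Theorem \ref{feas}. The second is proved at the end of Section \ref{sec:derand}.

\section{From Lines to Densities}\label{sec:lines}
We use Brauer's theorem in the following form \cite{brauer,ls}. For every $w$
there is an $M=M(r,d,w)$ with this property: if $L$ is a field of characteristic
$0$ over which every diagonal form of degree between $1$ and $d$ in $w$ variables
has a nontrivial zero, then any $rd$ forms over $L$ of degrees between $1$ and $d$
in $M$ variables have a common nontrivial zero. We take $M=M(r,d,d^5+1)$.

\medskip
\noindent
{\bf Proof of Lemma \ref{lines}:}
For each $p$ and each $e\leq d$ fix a nontrivial solution in $\Q_p$ of
$c_{e,0}^e+\cdots+c_{e,e^2}^e=0$. One exists because every diagonal form of degree
$e$ in $e^2+1$ variables has a nontrivial $p$-adic zero \cite{dl}. Let $c_p$ be
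the tuple of all the $c_{e,i}$. Let $b$ denote the coefficient vector of a family
of forms in $M$ variables, with $r$ forms of each degree $1,\ldots,d$. Say that a
finite set $\mathcal Q\subset\Z[c,b,T]$ {\em works} for $(p,b)$ if these forms have
a primitive common zero in $\Z_p^M$, each coordinate of which is a root of some
nonzero polynomial $Q(c_p,b,T)\in\Q_p[T]$ with $Q\in\mathcal Q$.

We claim that one finite set works for all $p$ and all $b$ over $\Q_p$. If not,
exhaust $\Z[c,b,T]$ by finite sets $\mathcal Q_1\subset\mathcal Q_2\subset\cdots$
and choose pairs $(p_i,b_i)$ for which $\mathcal Q_i$ does not work. Let $K$ be a
nonprincipal ultraproduct of the valued fields $\Q_{p_i}$, and let $c,b$ be the
tuples over $K$ given by $(c_{p_i})_i$ and $(b_i)_i$. Let $L$ be the field of
elements of $K$ that are algebraic over $\Q(c,b)$.

The $e$th powers have index at most $e^3$ in every $\Q_p^*$, hence also in $K^*$.
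So among any $d^5+1$ elements of $L^*$ there are $e^2+1$, say
$a_0,\ldots,a_{e^2}$, with $a_i=a_0t_i^e$ for some $t_i\in K^*$. The $t_i$ are
algebraic over $L$, so they lie in $L$, and $\sum_ia_i(c_{e,i}/t_i)^e=0$. Thus
Brauer's theorem applies to $L$, and the forms with coefficient vector $b$ have a
nontrivial common zero $u\in L^M$. Dividing by a coordinate of least valuation, we
make $u$ integral with one coordinate equal to $1$. Each coordinate is a root of
some nonzero $Q(c,b,T)$ with $Q$ an integer polynomial. By \L o\'s's theorem, the
finite set of these $Q$ works for infinitely many $(p_i,b_i)$. It is contained in
$\mathcal Q_i$ for large $i$, a contradiction.

Now fix a set $\mathcal Q$ that always works, and let $F$ be given. For
$1\leq e\leq d$, the coefficient of $s^e$ in $f_i(x+su)$ is a form of degree $e$
in $u$. The coefficient vector $b(x)$ of these forms consists of polynomials in
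$x$ of degree at most $d$, and a common zero $u$ satisfies $F(x+su)=F(x)$. Take
those polynomials $Q(c_p,b(x),T)\in\Q_p[x,T]$, $Q\in\mathcal Q$, that are not
identically zero. Let $R$ be the product of their distinct irreducible factors
that involve $T$. If $Q(c_p,b(x),T)$ is nonzero at a particular $x$, then its
factors not involving $T$ do not vanish there, so its roots are roots of $R(x,T)$.
This gives (ii), and in particular $\deg_TR\geq1$. The degree of $R$ is bounded,
and $R$ is squarefree over a field of characteristic $0$. This gives (i). \qed

\medskip
The next lemma is Theorem \ref{spread} in dimension $M$.

\begin{lemma}\label{slide}
Let $F$ be a system over $\Z_p$ in $M$ variables, and let $S\subseteq\Z_p^M$ be
the preimage under $F$ of a Borel set. Then, with $C=(M+1)(2ME)^M$,
\[ \vol(S\cap p\Z_p^M)\leq C\vol(S\setminus p\Z_p^M). \]
\end{lemma}

\begin{proof}
Take $R$ from Lemma \ref{lines}. Let $U$ be the open subset of $p\Z_p^M$ where
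$\Res_T(R,\partial_TR)\neq0$; its complement in $p\Z_p^M$ has measure zero. By the
implicit function theorem,
\[ X=\{(x,u)\in U\times\Z_p^M : R(x,u_1)=\cdots=R(x,u_M)=0\} \]
is an analytic manifold with local coordinates $x$. Let $\nu$ be the measure on
$X$ that equals Haar measure in these coordinates. Let $X_S$ be the Borel set of
$(x,u)\in X$ such that $x\in S$, $u$ is primitive, and $F(x+su)=F(x)$ for all $s$.
It projects onto $S\cap U$, so
\begin{equation}\label{eq:onto}
 \vol(S\cap p\Z_p^M)\leq\nu(X_S).
\end{equation}

For a unit $s$, the map $\psi_s(x,u)=x+su$ sends $X_S$ into
$S\setminus p\Z_p^M$. Its Jacobian is $J_s=\det(I+s\,\partial u/\partial x)$. A
preimage of a point $y$ is determined by its component $u$, which solves the $M$
equations $R(y-su,u_i)=0$. Implicit differentiation shows that the Jacobian
determinant of these equations with respect to $u$ is
$J_s\prod_i\partial_TR(x,u_i)$. So, by B\'ezout's theorem, $y$ has at most $E^M$
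preimages at which $J_s\neq0$. The change of variables formula
\cite[\S7.4]{igusa} gives
\begin{equation}\label{eq:area}
 \int_{X_S}|J_s|\,d\nu\leq E^M\vol(S\setminus p\Z_p^M).
\end{equation}

Let $s_0,\ldots,s_M\leq 2M+1$ be the first $M+1$ positive integers prime to $p$.
At each point of $X$, $J_s$ is a polynomial in $s$ of degree at most $M$ with
$J_0=1$. By Lagrange interpolation,
\[ 1=\sum_{i=0}^M J_{s_i}\prod_{l\neq i}\frac{s_l}{s_l-s_i}. \]
Each product has for its denominator a nonzero integer between $-(2M)^M$ and
$(2M)^M$, so its $p$-adic absolute value is at most $(2M)^M$. Hence
$\sum_i|J_{s_i}|\geq(2M)^{-M}$ on all of $X$. Sum (\ref{eq:area}) over
$s=s_0,\ldots,s_M$ and use (\ref{eq:onto}).
\end{proof}

\noindent
{\bf Proof of Theorem \ref{spread}:}
Choose $z_0,\ldots,z_M\in\Z_p^n$ independently and uniformly, and put
$\psi(y)=x_0+p^jz_0+y_1z_1+\cdots+y_Mz_M$. Lemma \ref{slide}, applied to
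$F\circ\psi$, gives
\[ \vol(\psi^{-1}(S)\cap p^j\Z_p^M)\leq\vol(\psi^{-1}(S)\cap p\Z_p^M)
   \leq C\vol(\psi^{-1}(S)\setminus p\Z_p^M). \]
For $y\in p^j\Z_p^M$ the point $\psi(y)$ is uniform in $B$, and for primitive $y$
it is uniform in $\Z_p^n$. So the left side has expectation
$p^{-Mj}\vol(S\cap B)/\vol(B)$, and the right side has expectation at most
$C\vol(S)$. \qed

\medskip
From now on we set $m=M+1$.

\begin{cor}\label{moment}
The random variable $Y$ of (\ref{eq:Y}) satisfies
$\E Y^2\leq\bigl(1+\frac{C}{p-1}\bigr)\delta^2$.
\end{cor}

\begin{proof}
For independent uniform $y,y'\in\Z_p^m$, the probability that $\phi(y)$ and
$\phi(y')$ both lie in $S$ is $\E Y^2$. The event $\min_iv(y_i-y_i')=j$ has
probability at most $p^{-mj}$. Given such $y$ and $y'$, the point $x=\phi(y)$ is
uniform, and given $x$ the point $\phi(y')$ is uniform in $x+p^j\Z_p^n$. Both
then lie in $S$ with probability $\delta^2$ if $j=0$, and with probability at most
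$Cp^{Mj}\delta^2$ if $j\geq1$, by Theorem \ref{spread}. Sum over $j$.
\end{proof}

\section{The Case of Few Variables and the Need for Nonnegative Weights}
\label{sec:few}
Let $Y(a,k)$ be the volume of the set of roots mod $p^k$ of the system in $m$
variables whose coefficient vector over $\Z_p$ is $a$. We will write $Y(a,k)$ as a
sum of simple terms. Corollary \ref{moment} controls the individual terms only if
there is no cancellation between them, so we need all of them to be nonnegative.

Call a function $W(a,\xi,\gamma)$ a {\em weight} if it takes values in a fixed
finite set of nonnegative rationals, and each of its level sets is defined by a
formula independent of $p$. The following lemma is a form of the cell
decompositions of Denef \cite{denef} and Pas \cite{pas}. We include a proof in
order to keep track of signs.

\begin{lemma}\label{cell}
Let $W(a,y,\xi,\gamma)$ be a weight, where $y$ is one field variable. There is a
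weight $W'$ such that, for all $p$,
\[ \int_{\Z_p}W(a,y,\xi,\gamma)\,dy=
   \sum_{\beta\geq0}\ \sum_{\zeta\in\F_p}p^{-\beta-1}
   W'(a,\xi,\zeta,\gamma,\beta). \]
For large $p$ the same identity, with the same $W'$, holds over $\F_p((t))$.
\end{lemma}

\begin{proof}
First let $p$ be large. By Theorem \ref{qe}(a), $W$ depends on $y$ only through
$v$ and $\ac$ of finitely many polynomials $P_l(a,y)$, and we may assume that their
degrees are less than $p$. Fix $a,\xi,\gamma$. Let $Z$ consist of $0$ and the roots
in $\Z_p$ of those derivatives $\partial_y^iP_l(a,y)$, $i\geq0$, that are not
identically zero in $y$. The set $Z$ has bounded size and is defined by a formula
in $a$.

The maximal balls disjoint from $Z$ partition $\Z_p\setminus Z$. Let
$B=y_0+p^{\beta+1}\Z_p$ be one of them. We claim that $W$ is constant on $B$. If
$P_l(a,y)$ is not identically zero in $y$, scale $P_l(a,y_0+p^\beta T)$ to a
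polynomial $g\in\Z_p[T]$ that is nonzero mod $p$. Suppose that $g \bmod p$ vanishes
at $T=0$ to order $e\geq1$. Since $e<p$, the derivative $g^{(e-1)}$ has a simple
root at $0$ mod $p$. By Hensel's lemma it has a root in $p\Z_p$, so $Z$ meets $B$,
which is absurd. Hence $g(0)$ is a unit, so $v$ and $\ac$ of $P_l(a,y)$ are constant
on $B$. This proves the claim.

By maximality, the number $t(B)$ of points $c\in Z$ with $v(y_0-c)=\beta$ is
positive. There are exactly $t(B)$ pairs $(c,\zeta)\in Z\times\F_p^*$ for which
$B$ equals
\[ B(c,\zeta,\beta)=\{y : v(y-c)=\beta,\ \ac(y-c)=\zeta\}. \]
Conversely, any $B(c,\zeta,\beta)$ that is disjoint from $Z$ is maximal. For
$\zeta\neq0$, define $W'$ to be the sum of $W|_B/t(B)$ over those $c\in Z$ for
which $B=B(c,\zeta,\beta)$ is disjoint from $Z$. For $\zeta=0$ put $W'=0$. This is
a weight, because $Z$ has bounded size, and it satisfies the identity. The
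argument is the same over $\F_p((t))$, with $t$ as the uniformizer.

Next fix one of the finitely many remaining primes, and take $P$, $e$ and $h$ from
Theorem \ref{qe}(b). Let $\alpha$ range over the roots in $\overline{\Q}_p$ of the
entries of $P$ that are not identically zero in $y$. If
$v(y_0-\alpha)\leq\beta-1-h$ for all $\alpha$, then on $y_0+p^{\beta-1}\Z_p$ each of
these entries varies only by a factor in $1+p^h\Z_p$, so $W$ is constant there.
This has two consequences. The maximal balls in $\Z_p$ on which $W$ is constant
cover all but finitely many points. Also, if $y_0+p^\beta\Z_p$ is such a ball and
$\beta\geq1$, then $v(y_0-\alpha)>\beta-1-h$ for some $\alpha$. Each $\alpha$
accounts for at most $p^h$ balls of this radius. So the sum $W'$ of the values of
$W$ on the maximal balls of radius $p^{-\beta}$ has a bounded number of terms, and
its level sets are definable. It does not depend on $\zeta$, and it satisfies the
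identity.

Finally, a formula can test whether the residue characteristic is a given prime,
so these finitely many definitions combine into a single weight.
\end{proof}

Applying the lemma $m$ times to the indicator function of the set of roots, we
obtain a weight $W$ with
\begin{equation}\label{eq:vol}
 Y(a,k)=\sum_{\beta\in\Z_{\geq0}^m}\ \sum_{\zeta\in\F_p^m}
 p^{-\beta_1-\cdots-\beta_m-m}\,W(a,k,\zeta,\beta).
\end{equation}
For large $p$ the inner sum is too long to list. We shorten it with the theorem
of Chatzidakis, van den Dries and Macintyre.

\begin{thm}[\cite{cdm}]\label{cdm}
Let $\chi(\zeta,\xi)$ be a ring formula. There are a constant $c$, finitely many
pairs $(e,\mu)\in\Z_{\geq0}\times\Q_{\geq0}$, and ring formulas
$\chi_{e,\mu}(\xi)$ with the following property. For all $p$ and all $\xi$ over
$\F_p$, exactly one $\chi_{e,\mu}(\xi)$ holds, and the number of $\zeta$ satisfying
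$\chi(\zeta,\xi)$ then differs from $\mu p^e$ by at most $c\mu p^{e-1/2}$.
\end{thm}

\begin{prop}\label{short}
Given $p$, $k$ and $\eps$, one can compute in time $(k+\log p+1/\eps)^{O(1)}$
nonnegative rationals $w_1,\ldots,w_L$ and conditions
$\theta_1(a),\ldots,\theta_L(a)$ such that, for all $a$ over $\Z_p$,
\[ (1-\eps)Y(a,k)\leq\sum_{i\,:\,\theta_i(a)\text{ holds}}w_i\leq(1+\eps)Y(a,k). \]
Each $\theta_i$ comes from a fixed finite list of formulas, by assigning values to
the free residue variables and values $O(k+1/\eps)$ to the free integer variables.
\end{prop}

\begin{proof}
If $Y(a,k)=0$, every term of (\ref{eq:vol}) vanishes. Otherwise
$Y(a,k)\geq p^{-mk}$. The terms with some $\beta_i\geq\Gamma$ add up to
$O(p^{-\Gamma})$. So for a suitable $\Gamma=mk+O(\log(2/\eps))$ we can drop them
at the cost of a relative error $\eps/3$. This leaves $\Gamma^m$ vectors $\beta$.

Let $c_0$ be a large constant. If $p\leq c_0/\eps^2$, list the conditions
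$W(a,k,\zeta,\beta)=w$ for all remaining $\beta$, all $\zeta$, and all values $w$
of $W$. Attach to each the number $wp^{-\beta_1-\cdots-\beta_m-m}$.

Suppose that $p>c_0/\eps^2$. By Theorem \ref{qe}(a), the condition
$W(a,k,\zeta,\beta)=w$ on $\zeta$ is a ring formula with parameters $\ac P(a)$.
This ring formula comes from a finite list, and Presburger conditions on
$(v(P(a)),k,\beta)$ say which one it is. Applying Theorem \ref{cdm} to each member
of the list gives formulas $\theta_{w,e,\mu}(a,k,\beta)$. For each $w$ exactly one
of them holds, and the number of $\zeta$ with $W=w$ is then
$\mu p^e(1+O(p^{-1/2}))$. List these conditions, with the numbers
$w\mu p^{e-\beta_1-\cdots-\beta_m-m}$. All terms are nonnegative, so the further
relative error is $O(p^{-1/2})$, which is at most $\eps/3$ if $c_0$ is large.
\end{proof}

\section{Extension to Arbitrary $n$}\label{sec:gen}
The coefficients of $F\circ\phi$ form a tuple $A(z)$ of integer polynomials of
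degree at most $d$ in the $(m+1)n$ coordinates of $z=(z_0,\ldots,z_m)$. The random
variable of (\ref{eq:Y}) is $Y=Y(A(z),k)$. So we need the probabilities of the
events $\theta_i(A(z))$. These may be exponentially small, and we will only
estimate them with an additive error.

\begin{lemma}\label{additive}
Fix a formula $\theta(a,\xi,\gamma)$. Suppose we are given $p$, values of $\xi$
and $\gamma$, a tuple $A$ of polynomials of degree at most $d$ in
$\Z[z_1,\ldots,z_N]$, and a positive integer $1/\eta$. Then
$\vol\{z\in\Z_p^N:\theta(A(z),\xi,\gamma)\}$ can be computed to within $\eta$ in
deterministic time polynomial in $N$, $\log p$, $\sum_i\gamma_i$, $1/\eta$, and
the bit size of $A$.
\end{lemma}

We postpone the proof to Section \ref{sec:derand}. Algorithm \ref{alg} simply
discards the events that look unlikely. Corollary \ref{moment} is what makes this
safe.

\begin{algorithm}
\caption{Approximating $N_k(F)$ with relative error $5\eps$}\label{alg}
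\begin{algorithmic}[1]
\Function{count}{$F,p,k,\eps$}
\State Expand $F(z_0+y_1z_1+\cdots+y_mz_m)$ in $y$ to get the coefficients $A(z)$.
\State Compute the pairs $(w_i,\theta_i)$, $1\leq i\leq L$, of Proposition \ref{short}.
\State $K\gets 2(1+C)$, \ $\tau\gets(\eps/(KL))^2$, \ $\tilde\delta\gets0$
\For{$i=1,\ldots,L$}
\State Compute $\tilde\rho_i$ within $\eps\tau$ of
$\rho_i=\vol\{z:\theta_i(A(z))\}$. \Comment{Lemma \ref{additive}}
\If{$\tilde\rho_i\geq2\tau$}
\State $\tilde\delta\gets\tilde\delta+w_i\tilde\rho_i$
\EndIf
\EndFor
\State \Return $p^{kn}\tilde\delta$
\EndFunction
\end{algorithmic}
\end{algorithm}

\medskip
\noindent
{\bf Proof of Theorem \ref{main}:}
The tuple $A$ has $n^{O(1)}$ terms, and $L$ and $1/\tau$ are polynomially bounded.
So Algorithm \ref{alg} runs in the stated time.

Let $\tilde Y$ be the sum of those $w_i$ for which $\theta_i(A(z))$ holds. By
Proposition \ref{short}, $\E\tilde Y=\sum_iw_i\rho_i$ is within $\eps\delta$ of
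$\delta$, and $\tilde Y\leq2Y$. Since the $w_i$ are nonnegative, Corollary
\ref{moment} gives
\[ w_i^2\rho_i\leq\E\tilde Y^2\leq4(1+C)\delta^2\leq K^2\delta^2,
 \qquad\text{so}\qquad w_i\rho_i\leq K\delta\sqrt{\rho_i}. \]
If the index $i$ is discarded then $\rho_i\leq3\tau$, so
$w_i\rho_i\leq2\eps\delta/L$. The discarded indices therefore contribute at most
$2\eps\delta$ to $\E\tilde Y$. If $i$ is kept then $\rho_i\geq\tau$, so
$\tilde\rho_i$ is within $\eps\rho_i$ of $\rho_i$. The total error from the kept
indices is thus at most $\eps\E\tilde Y\leq2\eps\delta$. Altogether
$\tilde\delta$ is within $5\eps\delta$ of $\delta$; this includes the case
$\delta=0$. Run the algorithm with $\eps/5$ in place of $\eps$. \qed

\begin{cor}
Theorem \ref{main} still holds if any number of linear congruences is added to the
system, with running time also polynomial in their number. It also holds for any
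modulus whose prime factorization is given.
\end{cor}

\begin{proof}
The integer solutions of the linear congruences mod $p^k$ form either the empty
set or a coset $x_0+\Lambda\Z^n$, where $\Lambda$ is a square integer matrix with
$p^k\Z^n\subseteq\Lambda\Z^n$. Both $x_0$ and $\Lambda$ can be computed in
polynomial time \cite{kb}. The required count is $N_k(F(x_0+\Lambda y))$ divided by
the index of $\Lambda\Z^n$ in $\Z^n$. For a composite modulus, use the Chinese
remainder theorem and divide $\eps$ by twice the number of prime factors.
\end{proof}

Warning's second theorem \cite{warning} says that a system of equations over
$\F_p$ in $n$ variables, whose degrees sum to $D$, has either no roots or at least
$p^{n-D}$ roots. Clark, Forrow and Schmitt extend it to congruences mod $p^k$ in
which each variable is restricted to values that are distinct mod $p$ \cite{cfs}.
We obtain a version with no restriction on the variables.

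\begin{cor}\label{warning}
Suppose that $N_k(F)>0$. Then $N_k(F)\geq p^{k(n-M)}/C$. If $p$ exceeds a constant
depending only on $r$ and $d$, then
\[ N_k(F)\geq(1-C/p)\,p^{k(n-rd)}. \]
\end{cor}

\begin{proof}
For the first bound, apply Theorem \ref{spread} with $j=k$ and $x_0$ a root.

Let $p$ be large. A system in $m$ variables over $\F_p[t]/(t^k)$ amounts to $rk$
equations of degree at most $d$ in $mk$ variables over $\F_p$. By Warning's
theorem, the density of its roots is $0$ or at least $p^{-rdk}$. We transfer this
to $\Z_p$. By Theorem \ref{qe}(a), the weight in (\ref{eq:vol}) depends on $a$ only
through $\ac P(a)$ and $v(P(a))$, for one tuple $P$ and by the same rule over
$\Q_p$ and $\F_p((t))$. The statement that some integral $a$ gives prescribed
values of $\ac P(a)$ and $v(P(a))$ has no free field variables. So, by the same
theorem, it has the same truth value over both fields. Hence every value of
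$Y(a,k)$ over $\Z_p$ is also a value over $\F_p[[t]]$, and is $0$ or at least
$p^{-rdk}$. By the Cauchy--Schwarz inequality and Corollary \ref{moment},
\[ \delta=\E Y\geq p^{-rdk}\Pr(Y>0)\geq p^{-rdk}\,\frac{\delta^2}{\E Y^2}
   \geq(1-C/p)\,p^{-rdk}. \qedhere \]
\end{proof}

The exponent $rd$ is optimal. The reduced norm on the maximal order of a central
division algebra of degree $d$ over $\Q_p$ is a form of degree $d$ that vanishes
mod $p^k$ on a subgroup of index exactly $p^{dk}$. Take $r$ copies of it in
disjoint sets of variables.

\section{Derandomization Discussion}\label{sec:derand}
It remains to prove Lemma \ref{additive}. By Theorem \ref{qe}, the truth of
$\theta(A(z),\xi,\gamma)$ depends on $z$ only through the valuations, and the unit
parts mod $p^h$, of integer polynomials $G_1(z),\ldots,G_g(z)$ of degree at most
$D$. Here $g$, $h$ and $D$ are bounded by constants. We can expand the $G_l$ in
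polynomial time, and we can evaluate $\theta$ from these valuations and unit parts
as in Corollary \ref{eval}. Ignore any $G_l$ that is identically zero. Write the
others as $G_l=p^{c_l}H_l$ with $H_l$ nonzero mod $p$, and let $H$ be the tuple of
the $H_l$. We distinguish two ranges of $p$, separated by $(c_1/\eta)^4$ for a large
constant $c_1$.

\subsection{Small primes}
We first recall a standard estimate, which shows that only a few digits of $H(z)$
matter.

\begin{lemma}\label{sublevel}
If $f\in\Z_p[z_1,\ldots,z_N]$ has degree at most $D$ and is nonzero mod $p$, then
$\vol\{z : v(f(z))\geq D^2j\}\leq D^2p^{-j}$ for every integer $j\geq1$.
\end{lemma}

\begin{proof}
Among the monomials of $f$ with a unit coefficient, choose one of largest degree.
It involves at most $D$ variables, and its coefficient remains a unit however we
fix the others. So it suffices to show that, for a polynomial in $s\geq1$
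variables, the set where $v(f)\geq sDj$ has volume at most $sDp^{-j}$.

For $s=1$, write $f$ over $\overline{\Q}_p$ as a unit times a product of factors
$\alpha z-\alpha'$ with $\max(|\alpha|,|\alpha'|)=1$. If $v(f(z))\geq Dj$, one factor
has valuation at least $j$. Then $\alpha$ is a unit, and this factor confines $z$ to
one class mod $p^j$. For $s>1$, the coefficient of some power of $z_s$ is nonzero
mod $p$. By induction it has valuation less than $(s-1)Dj$ outside a set of volume
$(s-1)Dp^{-j}$. For the remaining $z_1,\ldots,z_{s-1}$, divide $f$ by its content as
a polynomial in $z_s$ and apply the case $s=1$.
\end{proof}

The next lemma is Viola's theorem \cite{viola}, combined with a small-bias
construction from character sums as in \cite{amn}. Viola works over a finite field,
so we repeat his argument for $\Z/(q)$. A {\em phase of degree $i$} is a function
$\exp(2\pi\sqrt{-1}\,f(z)/q)$ on $(\Z/(q))^N$, where $f$ is an integer polynomial
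of degree at most $i$. In this lemma $|\cdot|$ is the complex absolute value.

\begin{lemma}\label{prg}
Fix $D$. Given $N$, $q\geq2$ and $0<\kappa<1$, one can construct in time
$(Nq/\kappa)^{O(1)}$ a multiset $\Omega\subseteq(\Z/(q))^N$ on which the average of
every phase of degree $D$ is within $\kappa$ of its average on $(\Z/(q))^N$.
\end{lemma}

\begin{proof}
Put $\lambda=(\kappa/16)^{2^{D-1}}$. By Linnik's theorem, a direct search finds a
prime $\ell\equiv1 \pmod{q\lceil2N/\lambda\rceil^2}$ of size $(Nq/\kappa)^{O(1)}$.
Tabulate a surjective homomorphism $\ind:\F_\ell^*\to\Z/(q)$, and set $\ind(0)=0$.
Let $X=(\ind(x+1),\ldots,\ind(x+N))$ for uniform $x\in\F_\ell$. For every
nontrivial character $\psi$ of $(\Z/(q))^N$, Weil's bound for multiplicative
character sums gives $|\E\psi(X)|\leq(N\sqrt\ell+N)/\ell\leq\lambda$.

We show by induction that a sum of $i$ independent copies of $X$ gives the average
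of every phase of degree $i$ with error at most $\kappa_i=16\lambda^{1/2^{i-1}}$.
The case $i=1$ has just been done. Let $V$ be a sum of $i-1$ copies, let $U$ be
uniform, let $\varphi$ be a phase of degree $i$, and put $b=\E\varphi(U)$. All
random variables are independent. For fixed $u$ and $u'$, the function
$z\mapsto\varphi(z+u)\overline{\varphi(z+u')}$ is a phase of degree $i-1$. We use
this twice.

First, $\overline b\,\E\varphi(V')=\E\bigl[\varphi(V')\overline{\varphi(V'+U)}\bigr]$
for any $V'$ independent of $U$. Comparing $V'=V+X$ with a uniform $V'$, for each
fixed value of $U$ and $X$, we get
\[ |b|\cdot|\E\varphi(V+X)-b|\leq\kappa_{i-1}. \]
Second, by the Cauchy--Schwarz inequality, the inductive hypothesis, and Parseval's
identity,
\[ |\E\varphi(V+X)|^2\leq\E_V|\E_X\varphi(V+X)|^2
 \leq\E_U|\E_X\varphi(U+X)|^2+\kappa_{i-1}\leq|b|^2+\lambda^2+\kappa_{i-1}. \]
Use the first bound if $|b|\geq\sqrt{\kappa_{i-1}}$ and the second otherwise. In
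either case the error is at most $3\sqrt{\kappa_{i-1}}+\lambda\leq\kappa_i$. Since
$\kappa_D=\kappa$, we may take for $\Omega$ the $\ell^D$ sums of $D$ values of $X$.
\end{proof}

\noindent
{\bf Proof of Lemma \ref{additive} for $p\leq(c_1/\eta)^4$:}
Let $j\geq1$ be least with $gD^2p^{-j}\leq\eta/2$, and put $q=p^{D^2j+h}$. Then
$q\leq(2/\eta)^{O(1)}$. By Lemma \ref{sublevel}, outside a set of volume $\eta/2$
every $H_l(z)$ has valuation less than $D^2j$, and then $H(z)\bmod q$ determines the
truth of $\theta$. Let $\mathcal T$ be the set of values of $H\bmod q$ that have
such valuations and make $\theta$ true. It suffices to find the probability that
$H(z)\bmod q$ lies in $\mathcal T$, to within $\eta/2$.

Take $\Omega$ from Lemma \ref{prg} with $\kappa=\eta/(2q^g)$. Every integer linear
combination of the $H_l$ has degree at most $D$. So, by Fourier inversion, the
frequency on $\Omega$ of each value of $H\bmod q$ is within $\kappa$ of its true
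probability. Output the fraction of $z\in\Omega$ with $H(z)\in\mathcal T$. \qed

\subsection{Large primes}
Here we cannot list even one digit. Instead we measure the density on one well
chosen line, using the fact that whatever happens at a generic point happens
often.

\begin{lemma}\label{generic}
Fix a ring formula $\chi$ and a degree bound. There is a constant $c$ with the
following property. Given $p>c$ and a tuple $H$ of polynomials in
$\F_p[z_1,\ldots,z_N]$ within the degree bound, one can compute in time
$(N+\log p)^{O(1)}$ a nonzero $\Delta\in\F_p[z]$ of degree at most $c$ such that, if
$\chi(H(z^*))$ holds at some $z^*\in\F_p^N$ with $\Delta(z^*)\neq0$, then
$\chi(H(z))$ holds for at least $p^N/c$ points $z\in\F_p^N$.
\end{lemma}

\begin{proof}
By Theorem \ref{qe}(c), $\chi(H(z))$ depends only on which of a bounded number of
polynomials $Q_l(z,T)$ of bounded degree have a root $T\in\F_p$. Discard those that
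are identically zero, and let $Q$ be the product of the others. Let $\Delta$ be the
leading coefficient of $Q$ in $T$, multiplied (if $\deg_TQ>0$) by the first
principal subresultant coefficient of $Q$ and $\partial_TQ$ that is not identically
zero. At all points $z$ with $\Delta(z)\neq0$, over any extension of $\F_p$, the
polynomial $Q(z,T)$ has the same degree and the same number of distinct roots in an
algebraic closure.

Let $z^*$ be as in the statement. For $u\in\F_p^N$, let $K$ be the splitting field
of $Q(z^*+su,T)$ over $\F_p(s)$. For large $p$ it is Galois, of bounded degree prime
to $p$. At a finite place where $\Delta(z^*+su)\neq0$, the roots are integral and
distinct roots have distinct reductions. So $K$ is unramified there, and by the
Riemann--Hurwitz formula its genus is bounded. Moreover, at such a place
$s=s_0\in\F_p$, the polynomial $Q_l(z^*+s_0u,T)$ has a root in $\F_p$ exactly when a
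Frobenius element at $s_0$ fixes a root of $Q_l(z^*+su,T)$. Thus the truth of
$\chi(H(z^*+s_0u))$ depends only on the Frobenius conjugacy class at $s_0$.

The Frobenius class at $s=0$ acts on the constant field of $K$ as the $p$th power
map. By Chebotarev's theorem for function fields \cite[Prop.\ 6.4.8]{fj}, such a
class occurs for at least $p/[K:\F_p(s)]-O(\sqrt p)$ values $s_0\in\F_p$, where the
implied constant depends only on the degree and the genus. So, for a suitable $c$,
$\chi(H(z^*+s_0u))$ holds for at least $p/c$ nonzero $s_0$. Now average over $u$.
For each $s_0\neq0$ the point $z^*+s_0u$ is uniform in $\F_p^N$, and the lemma
follows.
\end{proof}

\noindent
{\bf Proof of Lemma \ref{additive} for $p>(c_1/\eta)^4$:}
Outside a set of volume $gD/p$, all the $H_l(z)$ are units. There $v(G_l(z))=c_l$
and $\ac G_l(z)=H_l(z)\bmod p$. By Theorem \ref{qe}(a), $\theta$ then becomes a
condition $\chi(H(z)\bmod p,\xi)$, where we can determine the ring formula $\chi$
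from a fixed finite list. So it suffices to find, with error $O(p^{-1/4})$, the
density $\rho$ of the set $X\subseteq\F_p^N$ defined by this condition.

For $z,u\in\F_p^N$, let $\rho(z,u)$ be the fraction of $s\in\F_p$ with $z+su\in X$.
The condition on $s$ is a fixed ring formula. Its parameters are $\xi$ and the
coefficients of $H(z+su)$ as polynomials in $s$, and these form a tuple $H'(z,u)$ of
polynomials of bounded degree. Theorem \ref{cdm} gives formulas $\chi_{e,\mu}$ such
that
\begin{equation}\label{eq:line}
 \chi_{e,\mu}(H'(z,u))\quad\Longrightarrow\quad
 \rho(z,u)=\mu p^{e-1}+O(p^{-1/2}).
\end{equation}
Apply Lemma \ref{generic} to $H'$ and each $\chi_{e,\mu}$, and multiply the
resulting polynomials $\Delta$. The product is nonzero and has bounded degree. We
find a point $(z^*,u^*)$ where it does not vanish by fixing one variable at a time,
trying a bounded number of values for each. Determine the pair $(e,\mu)$ whose
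formula holds at this point, and output $\mu p^{e-1}$.

To see that this is accurate, take $(z,u)$ uniformly at random. By Lemma
\ref{generic} it has the same pair $(e,\mu)$ with probability at least $1/c$. The
points $z+su$, $s\in\F_p$, are uniform and pairwise independent. So $\rho(z,u)$ has
mean $\rho$ and variance at most $1/p$, and it differs from $\rho$ by more than
$p^{-1/4}$ with probability at most $p^{-1/2}<1/c$. Hence some $(z,u)$ has the pair
$(e,\mu)$ and has $\rho(z,u)$ within $p^{-1/4}$ of $\rho$. Now (\ref{eq:line}) gives
$\mu p^{e-1}=\rho+O(p^{-1/4})$. The total error is at most $\eta$ if $c_1$ is large
enough. \qed

\medskip
Lemma \ref{generic} also lets us find roots.

\medskip
\noindent
{\bf End of the proof of Theorem \ref{feas}:}
By Proposition \ref{sparse} and Corollary \ref{eval}, we can restrict $F$ to fewer
than $M$ variables while keeping a root mod $p^k$. We then choose the base-$p$ digits
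of a root one at a time. Once the lowest digit $\xi$ of $x_i$ has been chosen, we
replace $x_i$ by $\xi+px_i$ and reduce the coefficients mod $p^k$. The result is
again a system of the same size, and fewer than $Mk$ steps are needed.

At each step, consider the set of $\xi\in\F_p$ such that the current system has a
root mod $p^k$ with $x_i\equiv\xi \pmod p$. This set is nonempty and is defined by a
fixed formula, so we can test membership in it. For bounded $p$ we try every $\xi$.
For large $p$, Theorem \ref{qe}(a) describes the set by one of finitely many ring
formulas, with parameters that we can compute. By Lemma \ref{generic} with $N=1$, it
contains a root of $\Delta$ or has at least $p/c$ elements. Find the roots of
$\Delta$ in $\F_p$ by a standard Las Vegas algorithm and test them. If none lies in
the set, test random elements of $\F_p$; the expected number of trials is at most
$c$. \qed

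\end{document}
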